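\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathcal{E}}
\def\im{{\rm i}}
\def\<{\left\langle}
\def\>{\right\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence and asymptotic stability of
quasi-periodic solutions of discrete NLS with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maeda proved that a discrete nonlinear Schr\"odinger equation (DNLS) whose linear part has two nonresonant eigenvalues has a family of small quasi-periodic solutions, and that every small solution approaches this family up to a free wave.
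We give a short proof of both results under the original hypotheses.
The family comes from the implicit function theorem in a space of power series.
The two amplitudes converge because mass and energy are conserved, so neither symplectic orthogonality nor Darboux coordinates are needed.
\end{abstract}

\section{Introduction}

This paper concerns the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{align}\label{dnls}
\im\partial_t u=Hu+N(u),\qquad N(u):=|u|^6u,\qquad u:\R\times\Z\to\C,
\end{align}
with small initial data in $l^2$.
Here $H=-\Delta+V$, where $(\Delta u)(n)=u(n+1)-2u(n)+u(n-1)$ and $V$ is a real potential with $\sum_{n}(1+|n|)|V(n)|<\infty$.
The essential spectrum of $H$ is $[0,4]$.
Throughout, the discrete spectrum is assumed to consist of two eigenvalues $e_1<e_2$ which satisfy
\begin{align}\label{nonres}
\omega_k:=e_1+k(e_2-e_1)\notin[0,4]\quad\text{for every }k\in\Z.
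\end{align}
We fix real eigenfunctions $\phi_1,\phi_2$ with $H\phi_j=e_j\phi_j$ and $\|\phi_j\|_{l^2}=1$.

The numbers $\omega_k$ are the frequencies that the nonlinearity generates from $e_1$ and $e_2$.
For the equation on $\R^3$, some of them always lie in the continuous spectrum, and under a Fermi Golden Rule hypothesis at most one discrete mode survives \cite{CM15,SW04,TY02}.
Maeda \cite{M17} discovered that on the lattice, under \eqref{nonres}, both modes can survive.
Our purpose is to give a simpler proof of his theorems.

The following notation is used in the statements.
\begin{itemize}
\item
We put $\<n\>=(1+n^2)^{1/2}$ and $\<u,v\>=\Re\sum_n u(n)\overline{v(n)}$.
\item
The spaces $l^{2,\sigma}$ and $l^a_e$ have the norms $\|\<n\>^\sigma u\|_{l^2}$ and $\|e^{a|n|}u\|_{l^2}$.
\item
$P_d$ is the orthogonal projection of $l^2$ onto $\C\phi_1+\C\phi_2$, and $P_c=1-P_d$.
\item
For $z=(z_1,z_2)\in\C^2$, we put $s=s(z)=(|z_1|^2,|z_2|^2)$.
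\item
$B_X(\delta)$ is the open ball of radius $\delta$ about $0$ in $X$.
A map belongs to $C^\omega(B_X(\delta);Y)$ if it equals $\sum_n a_n(x,\dots,x)$, where the $a_n$ are real $n$-linear maps into $Y$ and $\sum_n\|a_n\|r^n<\infty$ for each $r<\delta$.
\item
$A\lesssim B$ stands for $A\le CB$, with $C$ independent of time and of the small data.
\end{itemize}

We begin with the classical nonlinear bound states. The proof is in the appendix.

\begin{proposition}\label{prop:bound}
There are $a_0,\delta_0>0$ and, for $j=1,2$, maps $\tilde e_j\in C^\omega(B_\R(\delta_0^2);\R)$ and $q_j\in C^\omega(B_\R(\delta_0^2);l^{a_0}_e(\Z;\R))$ with $\<q_j,\phi_j\>=0$ such that, for $z\in B_\C(\delta_0)$,
\begin{align*}
\phi_j(z):=z\bigl(\phi_j+q_j(|z|^2)\bigr),\qquad E_j(|z|^2):=e_j+\tilde e_j(|z|^2)
\end{align*}
solve
\begin{align}\label{stationary}
H\phi_j(z)+N(\phi_j(z))=E_j(|z|^2)\phi_j(z),
\end{align}
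and $|\tilde e_j(|z|^2)|+\|q_j(|z|^2)\|_{l^{a_0}_e}\lesssim|z|^6$.
\end{proposition}

The first theorem embeds these two families in one family of quasi-periodic solutions.

\begin{theorem}[Maeda \cite{M17}]\label{thm:1}
There are $a_1\in(0,a_0)$, $\delta_1\in(0,\delta_0)$, $\psi\in C^\omega(B_{\C^2}(\delta_1);l^{a_1}_e)$ and $\varepsilon_1,\varepsilon_2\in C^\omega(B_{\R^2}(\delta_1^2);\R)$ with the following properties.
Put
\begin{align*}
\Psi(z):=\phi_1(z_1)+\phi_2(z_2)+\psi(z),\qquad \E_j(s):=E_j(s_j)+\varepsilon_j(s).
\end{align*}
Then $\Psi(z(t))$ solves \eqref{dnls} whenever
\begin{align}\label{flow}
\im\dot z_j=\E_j(|z_1|^2,|z_2|^2)z_j,\qquad j=1,2.
\end{align}
Moreover, $\psi(e^{\im\theta}z)=e^{\im\theta}\psi(z)$ for all $\theta\in\R$, and
\begin{align}\label{psibound}
\|\psi(z)\|_{l^{a_1}_e}\lesssim|z_1||z_2|\bigl(|z_1|^5+|z_2|^5\bigr),\qquad
|\varepsilon_j(s)|\lesssim|z_{3-j}|^2\bigl(|z_1|^4+|z_2|^4\bigr).
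\end{align}
\end{theorem}

The second theorem describes all small solutions.
As in \cite{M17}, we call $H$ generic if it is so in the sense of \cite[Lemma 5.3]{CT09}, that is, if neither $0$ nor $4$ is a resonance.

\begin{theorem}[Maeda \cite{M17}]\label{thm:2}
Let $H$ be generic. There is $\delta_2\in(0,\delta_1)$ for which the following holds.
Each $u_0\in B_{l^2}(\delta_2)$ is the initial value of a global solution $u$ of \eqref{dnls}, and one can find $z:[0,\infty)\to B_{\C^2}(\delta_1)$, $v_+\in l^2$ and $\rho_{1,+},\rho_{2,+}\ge0$ such that, as $t\to\infty$,
\begin{align*}
\|u(t)-\Psi(z(t))-e^{\im t\Delta}v_+\|_{l^2}\to0,\qquad |z_j(t)|\to\rho_{j,+}\quad(j=1,2).
\end{align*}
In addition, $\|v_+\|_{l^2}+\rho_{1,+}+\rho_{2,+}\lesssim\|u_0\|_{l^2}$.
\end{theorem}

The same argument gives the orbital stability of the invariant sets
\begin{align*}
\mathcal T_\rho:=\{\Psi(z)\ |\ |z_1|=\rho_1,\ |z_2|=\rho_2\}.
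\end{align*}
If $\rho_1\rho_2=0$, then $\mathcal T_\rho$ is the orbit of a nonlinear bound state, and we recover the corollary stated in \cite{M17}.

\begin{corollary}\label{cor}
Let $H$ be generic. If $\rho_1,\rho_2\ge0$ and $\|u_0\|_{l^2}$ are small enough, then
\begin{align*}
\sup_{t\ge0}\,\mathrm{dist}_{l^2}(u(t),\mathcal T_\rho)\lesssim\mathrm{dist}_{l^2}(u_0,\mathcal T_\rho)^{1/2}.
\end{align*}
\end{corollary}

Let us review the earlier work.
The study of asymptotic stability of small bound states began with Soffer--Weinstein \cite{SW90}, and Pillet--Wayne \cite{PW97} recast it as convergence to an invariant graph over the eigenspace.
Gustafson--Nakanishi--Tsai \cite{GNT04} treated data in the energy space, and Mizumachi \cite{Miz08} did so in one dimension by means of smoothing estimates.
For DNLS with one eigenvalue, the result is due to Cuccagna--Tarulli \cite{CT09} and Kevrekidis--Pelinovsky--Stefanov \cite{KPS09}.
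With two eigenvalues, Cuccagna \cite{C10} showed that ground states may fail to be asymptotically stable.
Theorems \ref{thm:1} and \ref{thm:2} explain this failure.
The resonant case, in which \eqref{nonres} fails, is studied in \cite{M19}.

The proof of Theorem \ref{thm:2} in \cite{M17} imposes a symplectic orthogonality condition on the radiation, moves the radiation to a fixed space by the operator $R[z]$ of \cite{GNT04}, constructs Darboux coordinates, and expands the energy with the help of a cancellation lemma.
After these steps, the error in \eqref{flow} is quadratic in the radiation.
It is therefore integrable in time, and $|z_j|$ converges.
We know of no other proof of the theorem, but Cuccagna and Maeda have since simplified the method for the equation on $\R^3$.
In \cite{CM21} they take the radiation in the range of $P_c$, which removes $R[z]$, and keep the Darboux theorem.
In \cite{CMnote} they remove the Darboux theorem, and use symplectic orthogonality, $R[z]$, and a cancellation obtained by differentiating the equation of the profile.

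None of these devices is needed here.
We write $u=\Psi(z)+\eta$ with $P_d\eta=0$, as in \cite{PW97,CM21}, and make no further change of variables.
The error in \eqref{flow} is then linear in $\eta$, and we only know that it is square integrable in time.
This is enough to prove that $\eta$ scatters, by the usual bootstrap of \cite{Miz08,CT09}.
Once $\eta$ scatters, the mass and the energy of $\Psi(z(t))$ converge.
These two quantities depend only on $s$, and to leading order they are
\begin{align*}
s_1+s_2\qquad\text{and}\qquad e_1s_1+e_2s_2.
\end{align*}
Since $e_1\ne e_2$, they determine $s$, and so both amplitudes converge.
This observation is the main point of the paper.
Its closest predecessor is the argument in \cite{CMnote}, where conservation of mass gives the limit of the single surviving amplitude.

For Theorem \ref{thm:1} we use a Lyapunov--Schmidt argument, as does \cite{M17}.
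That gauge invariance permits two frequencies without small divisors is known from the theory of breathers \cite{JA97}.
We expand in all monomials $z^\mu\bar z^\nu$ and use the radius of convergence as the small parameter, a device familiar from the parameterization method \cite{CFL05}.
Analyticity is then built into the function space, and the inequality $\|fg\|\le\|f\|\|g\|$ replaces the multilinear computations in Appendix B of \cite{M17}.

No result of \cite{M17} is used below.
Apart from textbook functional analysis, we quote only the linear estimates of \cite{CT09} for $e^{-\im tH}$, which \cite{M17} also quotes.

Section \ref{sec:existence} contains the proof of Theorem \ref{thm:1}.
Section \ref{sec:coordinate} expresses the equation and its conserved quantities in terms of $(z,\eta)$.
Section \ref{sec:linear} states the linear estimates, and Section \ref{sec:stability} proves Theorem \ref{thm:2} and Corollary \ref{cor}.
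The appendix contains an elementary lemma on $H-\omega_k$ and the proof of Proposition \ref{prop:bound}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:existence}

Let $D_j=z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}$.
If $z(t)$ satisfies \eqref{flow} with real $\E_j$, then $\im\partial_t\Psi(z)=\sum_j\E_jD_j\Psi(z)$.
So we have to find $\Psi$ and real $\E_1,\E_2$ such that
\begin{align}\label{invariance}
H\Psi+N(\Psi)=\E_1D_1\Psi+\E_2D_2\Psi.
\end{align}

Take $a_0$ from Lemma \ref{lem:resolvent} and fix $a_1\in(0,a_0)$.
Put $Y=l^{a_1}_e(\Z;\R)$ and $Y_j=\{f\in Y\ |\ \<f,\phi_j\>=0\}$.
We work with series
\begin{align*}
f=\sum_{\mu,\nu\in\Z_{\ge0}^2}f_{\mu\nu}z^\mu\bar z^\nu,\qquad \|f\|:=\sum_{\mu,\nu}\|f_{\mu\nu}\|<\infty,
\end{align*}
whose coefficients lie in $Y$ or in $\R$.
The norm of $Y$ dominates the $l^\infty$ norm, so it is submultiplicative for the pointwise product. Hence
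\begin{align}\label{algebra}
\|fg\|\le\|f\|\|g\|,\qquad\|\bar f\|=\|f\|.
\end{align}

Write $|\mu|=\mu_1+\mu_2$.
If $|\mu|=|\nu|+1$, then $\mu-\nu=(1-k,k)$ for an integer $k=k(\mu,\nu)$.
The operators $D_1$, $D_2$ and $e_1D_1+e_2D_2$ multiply $z^\mu\bar z^\nu$ by $1-k$, $k$ and $\omega_k$ respectively.
For $j=1,2$, the monomials with $k=j-1$ are exactly those of the form $z_js^\nu$.
We introduce three real Banach spaces.
\begin{itemize}
\item
$X$ consists of the series with coefficients in $Y$ in which only indices with $|\mu|=|\nu|+1\ge4$ occur.
\item
$X_1$ consists of the $w\in X$ such that $w_{\mu\nu}\in Y_j$ when $k=j-1$ $(j=1,2)$, and $\|w\|_{X_1}:=\sum\<k\>\|w_{\mu\nu}\|_Y<\infty$.
\item
$S$ consists of the series $\sum_{|\nu|\ge3}c_\nu s^\nu$ with $c_\nu\in\R$.
\end{itemize}
The operators $H$, $D_1$ and $D_2$ are bounded from $X_1$ to $X$.

\begin{lemma}\label{lem:iso}
The operator
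\begin{align*}
\mathcal A(w,\lambda_1,\lambda_2):=(H-e_1D_1-e_2D_2)w-\lambda_1z_1\phi_1-\lambda_2z_2\phi_2
\end{align*}
is an isomorphism from $X_1\times S^2$ onto $X$.
\end{lemma}

\begin{proof}
Coefficient by coefficient, the equation $\mathcal A(w,\lambda)=f$ reads
\begin{align*}
(H-\omega_k)w_{\mu\nu}&=f_{\mu\nu}\qquad(k\ne0,1),\\
(H-e_j)w_{\mu\nu}-\lambda_{j,\nu}\phi_j&=f_{\mu\nu}\qquad(k=j-1,\ j=1,2).
\end{align*}
Each unknown occurs in exactly one equation.
By Lemma \ref{lem:resolvent}, each equation has a unique solution, and $\<k\>\|w_{\mu\nu}\|_Y$ and $|\lambda_{j,\nu}|$ are at most $C\|f_{\mu\nu}\|_Y$ with $C$ independent of $(\mu,\nu)$.
Summing these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $(w,\lambda,\kappa)\in X_1\times S^2\times\R$, put $U=z_1\phi_1+z_2\phi_2+w$ and
\begin{align*}
\mathcal F(w,\lambda,\kappa)&:=HU-\sum_{j}(e_j+\lambda_j)D_jU+\kappa N(U)\\
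&\phantom{:}=\mathcal A(w,\lambda)-\sum_j\lambda_jD_jw+\kappa U^4\bar U^3.
\end{align*}
All monomials in the last two terms have $|\mu|=|\nu|+1$ and degree at least $7$.
Thus, by \eqref{algebra}, $\mathcal F$ is a continuous polynomial map into $X$.
It vanishes at the origin, where its derivative in $(w,\lambda)$ is $\mathcal A$.
By the implicit function theorem, we can fix $r>0$ and $(w,\lambda)$ with $\mathcal F(w,\lambda,r^6)=0$.
Then
\begin{align*}
\Psi(z):=rU(z/r),\qquad\E_j(s):=e_j+\lambda_j(s/r^2)
\end{align*}
solve \eqref{invariance} for $|z|<r$.
By absolute convergence, they are of class $C^\omega$ on $B_{\C^2}(r)$ and $B_{\R^2}(r^2)$ respectively.

It remains to split off the bound states.
On the axis $z_{3-j}=0$ only the monomials $z_js_j^m$ survive.
So there $\Psi=z_j(\phi_j+q)$ with $q\in Y_j$ and $\|q\|_Y+|\E_j-e_j|\lesssim|z_j|^6$, and \eqref{invariance} becomes $H\Psi+N(\Psi)=\E_j\Psi$.
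By the uniqueness of small solutions of \eqref{bifurcation}, there is $\delta_1\in(0,\min(r,\delta_0))$ such that $\Psi=\phi_j(z_j)$ and $\E_j=E_j(s_j)$ on this axis for $|z_j|<\delta_1$.

Consequently, $\psi:=\Psi-\phi_1(z_1)-\phi_2(z_2)$ is the sum of those terms of $\Psi$ which involve both variables, and these have degree at least $7$.
Likewise, $\varepsilon_j:=\E_j-E_j(s_j)$ is the sum of those terms of $\E_j$ which contain $s_{3-j}$, and these have degree at least $3$ in $s$.
This gives \eqref{psibound}.
Finally, $\psi(e^{\im\theta}z)=e^{\im\theta}\psi(z)$ because $|\mu|=|\nu|+1$ in every term.
\end{proof}

\section{Coordinate}\label{sec:coordinate}

Since $H$ is bounded and $N$ is a continuous polynomial on $l^2$, equation \eqref{dnls} is an ordinary differential equation in $l^2$.
Pairing it with $\im u$ and with $\partial_tu$ shows that both components of
\begin{align*}
I(u):=\Bigl(\|u\|_{l^2}^2,\ \<Hu,u\>+\tfrac14\|u\|_{l^8}^8\Bigr),
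\end{align*}
the mass and the energy, are conserved.
In particular, all solutions are global.
We write $I_0(u):=(\|u\|_{l^2}^2,\<Hu,u\>)$ for the quadratic part of $I$, and $\Psi'(z)$ for the real derivative of $\Psi$.
By construction,
\begin{align}\label{leading}
\|\Psi(z)-z_1\phi_1-z_2\phi_2\|_{l^{a_1}_e}\lesssim|z|^7.
\end{align}

Thus the derivative of $P_d\Psi:B_{\C^2}(\delta_1)\to P_dl^2$ at $0$ is a surjective isometry, and $P_d\Psi$ has a smooth inverse near $0$.
For small $u\in l^2$ we define
\begin{align*}
z=z(u):=(P_d\Psi)^{-1}(P_du),\qquad\eta=\eta(u):=u-\Psi(z).
\end{align*}
These maps are $C^1$ and Lipschitz near $0$, and
\begin{align}\label{coordinate}
u=\Psi(z)+\eta,\qquad P_d\eta=0,\qquad|z|+\|\eta\|_{l^2}\lesssim\|u\|_{l^2}.
\end{align}
By conservation of mass, a small solution has this decomposition for all time.

\begin{lemma}\label{lem:eta}
Let $u$ solve \eqref{dnls} with $\epsilon:=\|u(0)\|_{l^2}$ small enough. Then
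\begin{align}\label{etaeq}
\im\partial_t\eta=H\eta+P_c\bigl(N(\eta)+G\bigr),\qquad
\|G(t)\|_{l^{2,2}}\lesssim\epsilon^6\|\eta(t)\|_{l^{2,-2}}.
\end{align}
\end{lemma}

\begin{proof}
Put $R=(\dot z_j+\im\E_j(s)z_j)_{j=1,2}$ and $F=N(\Psi+\eta)-N(\Psi)$.
By \eqref{invariance}, we have $\im\partial_t\Psi(z)=H\Psi+N(\Psi)+\im\Psi'(z)R$.
Subtracting this from \eqref{dnls} gives
\begin{align}\label{difference}
\im\partial_t\eta=H\eta+F-\im\Psi'(z)R.
\end{align}
Applying $P_c$, we obtain the equation in \eqref{etaeq} with $G=F-N(\eta)-\im\Psi'(z)R$.

Every monomial of $F-N(\eta)$ has degree $7$ and contains both a factor $\Psi$ or $\bar\Psi$ and a factor $\eta$ or $\bar\eta$.
Since $|\Psi|\lesssim\epsilon e^{-a_1|n|}$ and $|\eta|\lesssim\epsilon$, we have the pointwise bounds
\begin{align*}
|F-N(\eta)|\lesssim\epsilon^6e^{-a_1|n|}|\eta|,\qquad|F|\lesssim\epsilon^6|\eta|.
\end{align*}
The first one gives the required estimate for $F-N(\eta)$.
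Next, applying $P_d$ to \eqref{difference} yields $\im P_d\Psi'(z)R=P_dF$.
As $P_d\Psi'(z)$ is close to an isometry and $\phi_1,\phi_2\in l^{2,2}$,
\[
\|\Psi'(z)R\|_{l^{2,2}}\lesssim|R|\lesssim\|P_dF\|_{l^2}\lesssim\|F\|_{l^{2,-2}}\lesssim\epsilon^6\|\eta\|_{l^{2,-2}}.\qedhere
\]
\end{proof}

The equation for $z$ will not be used again. The next lemma takes its place.

\begin{lemma}\label{lem:J}
There is an $\R^2$-valued map $J$, defined near $0\in\R^2$, such that
\begin{align}\label{Jlower}
|s-s'|\lesssim|J(s)-J(s')|
\end{align}
for all small $s,s'$, and such that every small $u=\Psi(z)+\eta$ as in \eqref{coordinate} satisfies
\begin{align}\label{splitting}
\bigl|I(u)-J(s(z))-I_0(\eta)\bigr|\lesssim\|\eta\|_{l^\infty}.
\end{align}
\end{lemma}

\begin{proof}
The map $I$ is conserved and gauge invariant.
So, by Theorem \ref{thm:1}, $I(\Psi(z))$ does not change under
\begin{align*}
(z_1,z_2)\mapsto\bigl(e^{\im(\theta-t\E_1(s))}z_1,\ e^{\im(\theta-t\E_2(s))}z_2\bigr),\qquad\theta,t\in\R.
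\end{align*}
For small $z$ we have $\E_1(s)\ne\E_2(s)$, so the two phases can be chosen freely.
Now $I(\Psi(z))$ is an absolutely convergent series in $z,\bar z$ with real coefficients.
Averaging it over the two phases removes every term with $\mu\ne\nu$.
Hence $I(\Psi(z))=J(s(z))$ for a convergent power series $J$.
By \eqref{leading},
\begin{align*}
J(s)=(s_1+s_2,\ e_1s_1+e_2s_2)+O(|s|^4).
\end{align*}
Thus $\det J'(0)=e_2-e_1\ne0$, which gives \eqref{Jlower}.

For \eqref{splitting}, we expand
\begin{align*}
I(u)-I(\Psi)-I_0(\eta)=\Bigl(2\<\Psi,\eta\>,\ 2\<H\Psi,\eta\>+\tfrac14\sum_n\bigl(|\Psi+\eta|^8-|\Psi|^8\bigr)\Bigr).
\end{align*}
This is at most $C\|\eta\|_{l^\infty}\sum_n(|\Psi|+|H\Psi|+|\Psi|^7+|\eta|^7)$ in modulus, and the last sum is bounded by \eqref{leading} and \eqref{coordinate}.
\end{proof}

\section{Linear estimates}\label{sec:linear}

From here until the appendix, $H$ is generic.
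For $0<T\le\infty$, write $L^p_T$ for $L^p(0,T)$ and put
\begin{align*}
\|\eta\|_{Z_T}:=\|\eta\|_{L^\infty_Tl^2}+\|\eta\|_{L^6_Tl^\infty}+\|\eta\|_{L^2_Tl^{2,-2}}.
\end{align*}
We use the following Strichartz and Kato smoothing estimates.
They hold for every generic $H$ with $\sum_n\<n\>|V(n)|<\infty$, whatever the number of its eigenvalues.

\begin{lemma}[Cuccagna--Tarulli \cite{CT09}]\label{lem:linear}
Uniformly in $T$,
\begin{align}
\|e^{-\im tH}P_cf\|_{Z_T}&\lesssim\|f\|_{l^2},\label{hom}\\
\Bigl\|\int_0^te^{-\im(t-\tau)H}P_c(g_1+g_2)(\tau)\,d\tau\Bigr\|_{Z_T}&\lesssim\|g_1\|_{L^1_Tl^2}+\|g_2\|_{L^2_Tl^{2,2}}.\label{inhom}
\end{align}
\end{lemma}

In the numbering of the arXiv version of \cite{CT09}, \eqref{hom} is contained in Lemmas 3.1 and 3.3(a), and the bound for $g_2$ in Lemmas 3.4 and 3.5.
The norm of $l^6(\Z;L^\infty([n,n+1];l^\infty))$ used there dominates that of $L^6l^\infty$.
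The bound for $g_1$ follows from \eqref{hom} by Minkowski's inequality.

\begin{lemma}\label{lem:wave}
For each $f\in P_cl^2$ there is $v\in l^2$ such that $\|v\|_{l^2}=\|f\|_{l^2}$ and $\|e^{-\im tH}f-e^{\im t\Delta}v\|_{l^2}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathbf 1_n$ be the indicator function of the site $n$.
The spectral measure of $P_c\mathbf 1_n$ has Fourier transform $(e^{-\im tH}P_c\mathbf 1_n)(n)$, which lies in $L^2(\R)$ by \eqref{hom} and conjugate symmetry in $t$.
So $H$ is absolutely continuous on $P_cl^2$.
The Kato--Rosenblum theorem \cite[Theorem XI.8]{RS3} says that if $A,B$ are self-adjoint and $A-B$ is of trace class, then $e^{\im tA}e^{-\im tB}f$ converges as $t\to\infty$ for every $f$ in the absolutely continuous subspace of $B$.
Since $V\in l^1$, it applies to $A=-\Delta$ and $B=H$, and we let $v$ be the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:stability}

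Let $u$ be the solution with $u(0)=u_0$, and let $(z(t),\eta(t))$ be its coordinates.

\begin{proposition}\label{prop:apriori}
If $\epsilon=\|u_0\|_{l^2}$ is small enough, then $\|\eta\|_{Z_\infty}\lesssim\|\eta(0)\|_{l^2}$.
\end{proposition}

\begin{proof}
Put $m(T)=\|\eta\|_{Z_T}$.
By H\"older's inequality and Lemma \ref{lem:eta},
\begin{align}\label{forcing}
\|N(\eta)\|_{L^1_Tl^2}\le\|\eta\|_{L^6_Tl^\infty}^6\|\eta\|_{L^\infty_Tl^2}\le m(T)^7,\qquad
\|G\|_{L^2_Tl^{2,2}}\lesssim\epsilon^6m(T).
\end{align}
So Duhamel's formula for \eqref{etaeq} and Lemma \ref{lem:linear} give, with a fixed $C\ge1$,
\begin{align*}
m(T)\le C\|\eta(0)\|_{l^2}+C\bigl(\epsilon^6+m(T)^6\bigr)m(T).
\end{align*}
Let $c=(4C)^{-1/6}$, and let $\epsilon\le c$ be so small that $2C\|\eta(0)\|_{l^2}<c$.
Then $m(T)\le c$ implies $m(T)\le2C\|\eta(0)\|_{l^2}<c$.
Since $m$ is continuous and $m(0+)=\|\eta(0)\|_{l^2}<c$, the latter bound holds for all $T$.
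\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:apriori} and \eqref{forcing}, we have $N(\eta)\in L^1l^2$ and $G\in L^2l^{2,2}$ on $(0,\infty)$.
Applying \eqref{inhom} to the restrictions of these functions to $[t,t']$, we get
\begin{align*}
\|e^{\im t'H}\eta(t')-e^{\im tH}\eta(t)\|_{l^2}\lesssim\|N(\eta)\|_{L^1([t,t'];l^2)}+\|G\|_{L^2([t,t'];l^{2,2})}\to0
\end{align*}
as $t'>t\to\infty$.
Hence $e^{\im tH}\eta(t)$ converges to some $\eta_+\in P_cl^2$.
Lemma \ref{lem:wave} provides $v_+$ with $\|v_+\|_{l^2}=\|\eta_+\|_{l^2}$ and
\begin{align*}
\|u(t)-\Psi(z(t))-e^{\im t\Delta}v_+\|_{l^2}=\|\eta(t)-e^{\im t\Delta}v_+\|_{l^2}\to0.
\end{align*}

We turn to the amplitudes.
The function $t\mapsto\|\eta(t)\|_{l^\infty}$ lies in $L^6(0,\infty)$.
It is also Lipschitz, because $\partial_t\eta$ is bounded in $l^2$ by \eqref{etaeq}.
Therefore it tends to $0$.
Moreover, $I_0(\eta(t))=I_0(e^{\im tH}\eta(t))\to I_0(\eta_+)$.
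Since $I(u(t))=I(u_0)$, estimate \eqref{splitting} yields
\begin{align}\label{balance}
J(s(z(t)))\to I(u_0)-I_0(\eta_+).
\end{align}
By \eqref{Jlower}, $s(z(t))$ is Cauchy as $t\to\infty$.
Thus each $|z_j(t)|$ has a limit $\rho_{j,+}$.
The bound on $\|v_+\|_{l^2}+\rho_{1,+}+\rho_{2,+}$ follows from \eqref{coordinate} and conservation of mass.
\end{proof}

\begin{remark}
Formula \eqref{balance} determines $\rho_{1,+}$ and $\rho_{2,+}$ from the mass and energy that the radiation leaves behind.
In his Darboux coordinates, Maeda obtains the intermediate estimate $\frac{d}{dt}|z_j|^2\in L^1$.
It is not part of Theorem \ref{thm:2}, and we neither use nor claim it in our coordinates.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $\zeta$ with $|\zeta_j|=\rho_j$ such that $d:=\|u_0-\Psi(\zeta)\|_{l^2}$ is the distance from $u_0$ to the compact set $\mathcal T_\rho$.
The coordinates of $\Psi(\zeta)$ are $(\zeta,0)$, so $|z(0)-\zeta|+\|\eta(0)\|_{l^2}\lesssim d$.
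By Proposition \ref{prop:apriori}, $\|\eta(t)\|_{l^2}\lesssim d$ for all $t\ge0$.
Using \eqref{splitting} at the times $0$ and $t$, and then \eqref{Jlower}, we find $|s(z(t))-s(z(0))|\lesssim d$.
Hence
\begin{align*}
\bigl||z_j(t)|-\rho_j\bigr|^2\le\bigl||z_j(t)|^2-\rho_j^2\bigr|\lesssim d.
\end{align*}
Since $u(t)=\Psi(z(t))+\eta(t)$ and $\Psi$ is Lipschitz near $0$, the claim follows.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:bound}}

We first prove the lemma used in Section \ref{sec:existence}. Genericity is not assumed here.

\begin{lemma}\label{lem:resolvent}
There is $a_0>0$ such that the following holds for $0<a\le a_0$, with $Y=l^a_e(\Z;\R)$ and $Y_j=\{f\in Y\ |\ \<f,\phi_j\>=0\}$.
\begin{itemize}
\item[\rm(i)]
For $k\ne0,1$, the operator $H-\omega_k$ is invertible on $Y$, and its inverse has norm $\lesssim\<k\>^{-1}$.
\item[\rm(ii)]
For $j=1,2$, we have $\phi_j\in Y$, and $A_j(q,c):=(H-e_j)q-c\phi_j$ is an isomorphism from $Y_j\times\R$ onto $Y$.
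\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{nonres}, and since $|\omega_k|\to\infty$, we can choose $a_0>0$ with $2e^{a_0}<\min_k|\omega_k-2|$.
The operator $\Delta+2$ is a sum of two shifts, so its norm on $Y$ is at most $2e^a$.
Hence $-\Delta-\omega_k=(2-\omega_k)-(\Delta+2)$ is invertible on $Y$ for every $k$.
Multiplication by $V$ is compact on $Y$, because $V(n)\to0$.
Therefore $H-\omega_k$ is a Fredholm operator of index $0$ on $Y$.

If $k\ne0,1$, then $\omega_k$ is not an eigenvalue of $H$ on $l^2\supset Y$.
So $H-\omega_k$ is injective on $Y$, and hence invertible.
For large $|k|$, its inverse has norm at most $(|\omega_k|-\|H\|_{Y\to Y})^{-1}$.
This proves (i).

The range of $H-e_j$ lies in $Y_j$, which has codimension one in $Y$.
So $H-e_j$ has a nontrivial kernel in $Y$.
The eigenvalue $e_j$ is simple, since the Wronskian of two $l^2$ eigenfunctions is constant and tends to $0$.
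Thus $\phi_j\in Y$, the kernel is $\R\phi_j$, and the range is all of $Y_j$.
As $Y=Y_j\oplus\R\phi_j$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
After division by $z\neq0$, equation \eqref{stationary} for $(q_j,\tilde e_j)=(q,c)\in Y_j\times\R$ becomes
\begin{align}\label{bifurcation}
A_j(q,c)-cq+\kappa(\phi_j+q)^7=0,\qquad\kappa=|z|^6.
\end{align}
Let $0<a\le a_0$.
By Lemma \ref{lem:resolvent}(ii) and the analytic implicit function theorem, \eqref{bifurcation} has a unique small solution for each small $\kappa\in\R$.
This solution is analytic in $\kappa$ and vanishes at $\kappa=0$.
The case $a=a_0$ is the proposition.
\end{proof}

\end{document}
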